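# A rate sum rule for charmed baryon semileptonic decays with complete first-order $SU(3)_F$ breaking and chiral loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratios $R_{\Sigma^0}$ and $R_\Lambda$ of $\Xi_c^+\to\Sigma^0\ell^+\nu_\ell$ and $\Xi_c^+\to\Lambda\ell^+\nu_\ell$ to $\Xi_c^+\to\Xi^0\ell^+\nu_\ell$ were recently predicted from lattice inputs after dropping one of the three first-order $SU(3)_F$-breaking terms. We keep all three and show that the product $R_{\Sigma^0}R_\Lambda$ is fixed by $\Lambda_c^+$ decays alone. We calculate the leading correction to this sum rule in one-loop chiral perturbation theory at zero recoil. It is finite and at most about $1\%$. We obtain $\sqrt{R_{\Sigma^0}R_\Lambda}=(1.99\pm0.13\pm0.10)\%$, where the second error is an estimate of higher orders. This is about $20\%$ above the earlier value and implies $R_{\Sigma^0}+R_\Lambda\geq(4.0\pm0.3)\%$ independently of the dropped term.

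## I. INTRODUCTION

The measured and calculated rates of $\Xi_c^0\to\Xi^-e^+\nu_e$ differ by a factor of three. The Belle measurement [1], normalized with the world average of $\mathcal B(\Xi_c^0\to\Xi^-\pi^+)$ [2], gives a branching fraction of $(1.04\pm0.21)\%$. Lattice QCD (LQCD) gives $(3.58\pm0.12)\%$ [3], while a recent relativistic quark model [4] and $SU(3)_F$ symmetry [5] both give about $4\%$.

To bypass the normalization, Geng, Liu and Liu [6] proposed measuring

$$
R_{\Sigma^0}=\frac{\mathcal B(\Xi_c^+\to\Sigma^0\ell^+\nu_\ell)}{\mathcal B(\Xi_c^+\to\Xi^0\ell^+\nu_\ell)},\qquad
R_{\Lambda}=\frac{\mathcal B(\Xi_c^+\to\Lambda\ell^+\nu_\ell)}{\mathcal B(\Xi_c^+\to\Xi^0\ell^+\nu_\ell)} .\tag{1}
$$

From the three available sets of LQCD form factors [3,7,8], they found $R_{\Sigma^0}=(2.6\pm0.3)\%$ and $R_\Lambda=(1.1\pm0.1)\%$. Two issues remain open. First, the general amplitude with first-order breaking has four parameters [5], and one of them was set to zero in Ref. [6]. Second, the terms beyond first order were assumed to be at the percent level but were not evaluated. These include Goldstone-boson loops, which already appear at order $m_s$ and need not follow the first-order flavor pattern.

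In this work, we remove the assumption on the fourth parameter and calculate the loops. The complete amplitudes of Ref. [5] obey one linear relation, which we turn into a sum rule for the observed rates. Rate sum rules protected against first-order breaking are known for hadronic charm decays with $U$-spin [9,10]. For the loops, we combine the chiral Lagrangians of light [11] and heavy [12] baryons. Such corrections have been studied for heavy-to-heavy transitions [13], but we know of no calculation for heavy-to-light baryon form factors. Two ideas are borrowed from light baryons: the finiteness of the loop correction to the Gell-Mann–Okubo (GMO) mass formula [14], and the cancellation between octet and decuplet loops under spin-flavor symmetry [15].

Section II contains the derivation of the sum rule and of its one-loop correction. The predictions, their errors and the comparison with earlier results are given in Sec. III, and we conclude in Sec. IV. The spin-flavor algebra is collected in Appendix A.

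## II. FORMALISM

We write the antitriplet and the octet as

$$
\mathbf B_c=(\Xi_c^0,-\Xi_c^+,\Lambda_c^+),\qquad
\mathbf B=\begin{pmatrix}\frac{\Lambda}{\sqrt6}+\frac{\Sigma^0}{\sqrt2}&\Sigma^+&p\\ \Sigma^-&\frac{\Lambda}{\sqrt6}-\frac{\Sigma^0}{\sqrt2}&n\\ \Xi^-&\Xi^0&-\frac{2\Lambda}{\sqrt6}\end{pmatrix}.\tag{2}
$$

Let $\mathcal J$ be the flavor vector of the light quark created by the current, which we call the active quark, and let $\Psi^\beta{}_\alpha=\mathcal J^\beta(\mathbf B_c)_\alpha$. To first order in the spurion $\mathcal S=\mathrm{diag}(0,0,1)$, each form factor has the structure

$$
C\,\mathrm{Tr}(\mathbf B^\dagger\Psi)+V\,\mathrm{Tr}(\mathbf B^\dagger\mathcal S\Psi)+W\,\mathrm{Tr}(\mathbf B^\dagger\Psi\mathcal S)+U\,\mathrm{Tr}(\mathbf B^\dagger\mathcal S)\,\mathrm{Tr}\,\Psi ,\tag{3}
$$

where $C,V,W,U$ are functions of $q^2$. The list is complete, because $\Psi$ transforms as $\mathbf 1\oplus\mathbf 8$ and the product of two octets contains one singlet and two octets. Up to isospin there are five channels $j$. We write their form factors as $c_ja_j$, with $c_j$ and $a_j$ given in Table I.

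**TABLE I.** Flavor coefficients, reduced form factors, sum-rule weights and phase-space factors. The masses are from Ref. [2].

| $j$ | Channel | $c_j$ | $a_j$ | $\zeta_j$ | $P_j$ (GeV$^5$) |
|---|---|---|---|---|---|
| $n$ | $\Lambda_c^+\to n$ | $1$ | $C+W$ | $-2$ | 1.5563 |
| $\Lambda$ | $\Lambda_c^+\to\Lambda$ | $-\sqrt{2/3}$ | $C+V+W+U$ | $2$ | 0.9058 |
| $\Xi$ | $\Xi_c^+\to\Xi^0$ | $-1$ | $C+V$ | $-2$ | 0.9168 |
| $\Sigma$ | $\Xi_c^+\to\Sigma^0$ | $1/\sqrt2$ | $C$ | $1$ | 1.3749 |
| $\Lambda'$ | $\Xi_c^+\to\Lambda$ | $-1/\sqrt6$ | $C-2U$ | $1$ | 1.7292 |

In Ref. [6], $U$ was attributed to singlet-octet mixing and dropped because the $\Lambda$ mass shows no sign of such mixing. However, a mixing angle enters an amplitude at first order and a mass only at second order. There are also other sources of $U$. For example, $\Xi_c$–$\Xi_c'$ mixing shifts the five $a_j$ in the proportion $(0,0,1,-1,3)$ [5], which requires $U\neq0$.

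With $U$ retained, the three lattice channels determine neither $a_\Sigma$ nor $a_{\Lambda'}$. Exactly one relation survives:

$$
\sum_j\zeta_ja_j=a_\Sigma+a_{\Lambda'}+2a_\Lambda-2a_n-2a_\Xi=0 .\tag{4}
$$

To pass to observables, we define reduced rates $\Phi_j$ by

$$
\Gamma_j=\frac{G_F^2|V_{cq}|^2}{60\pi^3}\,c_j^2\,P_j\,\Phi_j,\qquad
P_j=(M_j-m_j)^5\left(\frac{M_j+m_j}{2M_j}\right)^3,\tag{5}
$$

where $M_j$ and $m_j$ are the initial and final baryon masses. For small recoil and massless leptons, $\Phi_j$ tends to $f_0^2+3g_+^2$, evaluated with the reduced form factors at zero recoil. We further define

$$
\kappa=\frac12\sum_j\zeta_j\ln\Phi_j,\qquad
\gamma=\frac12\ln\frac{\Phi_{\Lambda'}}{\Phi_\Sigma},\qquad
r=\frac{\mathcal B(\Lambda_c^+\to n\ell^+\nu_\ell)}{\mathcal B(\Lambda_c^+\to\Lambda\ell^+\nu_\ell)} .\tag{6}
$$

Substituting Eq. (5) into Eq. (1) gives the identities

$$
R_{\Sigma^0}=\frac{\mathcal K_\Sigma}{3}\,r\,e^{\kappa-\gamma},\qquad
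R_\Lambda=\frac{\mathcal K_{\Lambda'}}{9}\,r\,e^{\kappa+\gamma},\qquad
\mathcal K_j=\frac{P_jP_\Lambda}{P_\Xi P_n}.\tag{7}
$$

The quantity $\gamma$, which contains $U$, cancels in the product:

$$
\boxed{\;\overline R\equiv\sqrt{R_{\Sigma^0}R_\Lambda}=\frac{\sqrt{\mathcal K_\Sigma\mathcal K_{\Lambda'}}}{3\sqrt3}\;r\,e^{\kappa}\;}\tag{8}
$$

This becomes a sum rule because $\kappa$ vanishes at first order in $\mathcal S$. To show it, we set $q^2=x(M_j-m_j)^2$. Then $\ln\Phi_j$ is the same smooth functional of $a_j$, $M_j$ and $m_j$ in all five channels. Its first variation about the symmetric point is linear in $\delta a_j(q^2)$, $\delta M_j$ and $\delta m_j$, with coefficients independent of $j$. In the weighted sum, the symmetric term cancels because $\sum_j\zeta_j=0$, and the $\delta a_j$ terms cancel by Eq. (4). The mass terms involve

$$
\sum_j\zeta_jM_j=0,\qquad \sum_j\zeta_jm_j=3m_\Lambda+m_\Sigma-2m_N-2m_\Xi ,\tag{9}
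$$

and the second sum vanishes at first order by the GMO formula. This completes the argument. It uses no parametrization of the $q^2$ dependence, and it also applies to partial rates in common bins of $x$.

Some effects cancel to all orders. The weights sum to zero separately for each initial baryon and for each active flavor. Hence $\kappa$ is unchanged when the form factors are multiplied by arbitrary constants that depend only on the initial baryon or only on the active flavor. For the same reason, Eq. (8) contains no lifetime or CKM element.

We now calculate the leading contribution to $\kappa$. Local operators with at most one power of the quark masses have the form of Eq. (3). The first contact term in $\kappa$ is therefore of order $m_s^2$, and the loop contributions at lower orders must be finite. We evaluate them at zero recoil, with static baryons and spin-averaged sextet masses.

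The mesons couple through $f_P^{-1}\partial_i\pi^aA^{ia}$, where $f_P$ is their decay constant ($f_\pi=92$ MeV). We begin in the spin-flavor limit [15], in which the weak current is a one-quark operator and

$$
A^{ia}=gX^{ia},\qquad X^{ia}=\sum_{\text{light quarks}}\sigma^it^a,\qquad t^a=\lambda^a/2 .\tag{10}
$$

In first-order perturbation theory, a baryon $|i\rangle$ acquires a component $|i',\pi^a(\mathbf k)\rangle$. Up to a common phase, its amplitude is $\langle i'|k^lA^{la}|i\rangle/[f_P\sqrt{2\omega}\,(\omega+M_{i'}-M_i)]$. Inserting the current between two such components gives the vertex graph, and their norms give the wave-function factors. After the angular integration, the relative correction to $a_j$ is

$$
\delta_j=g^2\sum_{\phi,B'}\Big[v\,I_\phi(\Delta_i,\Delta_f)-\tfrac12\,w\,I_\phi(\Delta_f,\Delta_f)\Big]+Z_{\mathbf B_c}+T_q ,\tag{11}
$$

$$
I_\phi(\Delta_i,\Delta_f)=\frac1{12\pi^2f_P^2}\int\frac{k^4\,dk}{\omega\,(\omega+\Delta_i)(\omega+\Delta_f)},\qquad \omega=\sqrt{k^2+m_\phi^2}.\tag{12}
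$$

Here $\phi$ is the meson and $B'$ is the intermediate octet or decuplet baryon. The splittings are $\Delta_f=m_{B'}-m_j$ and $\Delta_i=M_{\mathbf 6}-M_j$, where $M_{\mathbf 6}$ is the mass of the intermediate sextet baryon. The coefficients $v$ and $w$ are derived in Appendix A and listed in Table II.

The term $Z_{\mathbf B_c}$ is the wave-function factor of the initial baryon. The term $T_q$ is the tadpole from the two-meson part of the current, which depends only on the active flavor. Graphs with a single meson attached to the current are odd in $\mathbf k$ and vanish at zero recoil. Both $Z_{\mathbf B_c}$ and $T_q$ drop out of

$$
\kappa=\sum_j\zeta_j\delta_j,\qquad \gamma_{\rm loop}=\delta_{\Lambda'}-\delta_\Sigma .\tag{13}
$$

**TABLE II.** Intermediate light baryons $B'$ with their coefficients $(v,w)$. The intermediate sextet is $\Sigma_c\,(\pi)$ or $\Xi_c'\,(K)$ for an initial $\Lambda_c$, and $\Xi_c'\,(\pi,\eta)$, $\Sigma_c\,(\bar K)$ or $\Omega_c\,(K)$ for an initial $\Xi_c$. Every row has $\sum v=27/2$ and $\sum w=19$, as the $SU(3)_F$ limit requires.

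| $j$ | $\pi$ | $\bar K$ | $K$ | $\eta$ |
|---|---|---|---|---|
| $n$ | $N(\frac52,\frac{25}4)$, $\Delta(8,8)$ | – | $\Lambda(\frac34,\frac94)$, $\Sigma(\frac14,\frac14)$, $\Sigma^*(2,2)$ | $N(0,\frac14)$ |
| $\Lambda$ | $\Sigma(3,3)$, $\Sigma^*(6,6)$ | $N(0,\frac92)$ | $\Xi(\frac12,\frac12)$, $\Xi^*(4,4)$ | $\Lambda(0,1)$ |
| $\Xi$ | $\Xi(\frac14,\frac14)$, $\Xi^*(2,2)$ | $\Lambda(0,\frac14)$, $\Sigma(\frac52,\frac{25}4)$, $\Sigma^*(2,2)$ | $\Omega(4,4)$ | $\Xi(\frac34,\frac94)$, $\Xi^*(2,2)$ |
| $\Sigma$ | $\Lambda(\frac12,1)$, $\Sigma(\frac23,\frac83)$, $\Sigma^*(\frac43,\frac43)$ | $N(\frac16,\frac16)$, $\Delta(\frac{16}3,\frac{16}3)$ | $\Xi(\frac53,\frac{25}6)$, $\Xi^*(\frac43,\frac43)$ | $\Sigma(\frac12,1)$, $\Sigma^*(2,2)$ |
| $\Lambda'$ | $\Sigma(-\frac32,3)$, $\Sigma^*(6,6)$ | $N(\frac92,\frac92)$ | $\Xi(-1,\frac12)$, $\Xi^*(4,4)$ | $\Lambda(\frac32,1)$ |

The large entries in Table II cancel almost completely. We split $X=X_s+X_q$ into its spectator and active parts, which commute. If all baryon mass splittings vanish, the vertex graph and the two wave-function graphs share one integral, with the coefficient

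$$
X\cdot X_s-\tfrac12X\cdot X-\tfrac12X_s\cdot X_s=-\tfrac12X_q\cdot X_q .\tag{14}
$$

This holds separately for the pions, the kaons and the $\eta$. The chiral logarithms then depend only on the active flavor and do not contribute to $\kappa$. A nonzero result requires mass splittings or couplings that violate spin-flavor symmetry.

General couplings are included by rescaling the entries of Table II, as described in Appendix A. We denote the octet couplings by $D$ and $F$, the octet-decuplet coupling by $\mathcal C$, and the antitriplet-sextet coupling by $h$. The factors $\rho_8$ and $\rho_{10}$ multiply the weak transitions from the sextet to the octet and to the decuplet. The spin-flavor limit is $D=\frac32F=\frac12\mathcal C=h=g$ and $\rho_8=\rho_{10}=1$.

At order $m_s$, only the sextet-antitriplet splitting $\Delta_6$ and the decuplet-octet splitting $\Delta_{10}$ are kept. Summing Table II with the weights $\zeta_j$, we find

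$$
\begin{aligned}
\kappa^{(1)}=\mathcal D\Big[&\tfrac12\rho_8h(F-D)\,I(\Delta_6,0)+\tfrac13\rho_{10}h\,\mathcal C\,I(\Delta_6,\Delta_{10})\\
&+\tfrac12(D^2-3F^2)\,I(0,0)-\tfrac1{12}\mathcal C^2\,I(\Delta_{10},\Delta_{10})\Big],
\end{aligned}\tag{15}
$$

where $\mathcal D I=4I_K-3I_\eta-I_\pi$. The pion, kaon and $\eta$ entries each yield the same bracket, which checks the table.

In dimensional regularization,

$$
\begin{aligned}
I_\phi(\Delta_i,\Delta_f)&=-\frac{\mathcal F(\Delta_i)-\mathcal F(\Delta_f)}{24\pi^2f_P^2\,(\Delta_i-\Delta_f)},\\
\mathcal F(y)&=2(m_\phi^2-y^2)^{3/2}\arccos\frac y{m_\phi}+y\Big(y^2-\frac32m_\phi^2\Big)\ln\frac{m_\phi^2}{\mu^2},
\end{aligned}\tag{16}
$$

up to terms constant or linear in $m_\phi^2$. For $y>m_\phi$, the first term becomes $2(y^2-m_\phi^2)^{3/2}\,\mathrm{arccosh}(y/m_\phi)$. Since $4m_K^2=3m_\eta^2+m_\pi^2$ at this order, $\mathcal D$ removes the omitted terms, the poles and the dependence on $\mu$. Equation (15) is thus free of counterterms.

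The splittings inside the multiplets enter at order $m_s^{3/2}$ and are contained in Eq. (11). Their effect takes a closed form if we expand Eq. (16) for small splittings:

$$
I_\phi(\Delta_i,\Delta_f)\simeq I_\phi(0,0)+\frac{(\Delta_i+\Delta_f)\,m_\phi}{16\pi f_P^2}.
$$

Using Table II, the GMO formula and the equal spacing of the sextet, we obtain in the spin-flavor limit

$$
\kappa\simeq\frac{g^2}{16\pi f_P^2}\Big\{\tfrac12\Delta_\Xi\,(4m_K-3m_\eta-m_\pi)+\big[4(m_\Sigma-m_\Lambda)+3(\Delta_\Lambda-\Delta_\Xi)\big](m_K-m_\pi)\Big\},\tag{17}
$$

with $\Delta_\Lambda=M_{\Sigma_c}-M_{\Lambda_c}$ and $\Delta_\Xi=M_{\Xi_c'}-M_{\Xi_c}$.

For degenerate multiplets, the same expansion gives

$$
\gamma_{\rm loop}\simeq\frac{g^2\Delta_6}{16\pi f_P^2}\,(2m_\pi-m_K-m_\eta).\tag{18}
$$

This term is nonanalytic in the quark masses, so no contact term can cancel it identically. The equality $a_{\Lambda'}=a_\Sigma$ used in Ref. [6] therefore fails at one loop. Unlike $\kappa$, the quantity $\gamma$ also has a contact term at order $m_s$, and the loops do not predict its value.

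## III. NUMERICAL RESULTS

We quote numbers for $\ell=e$. Table I gives $\mathcal K_\Sigma=0.873$ and $\mathcal K_{\Lambda'}=1.098$, so that

$$
\overline R=0.1884\;r\,e^\kappa .\tag{19}
$$

The LQCD rates divided by $|V_{cq}|^2$ are $0.2007(71)(74)\ {\rm ps}^{-1}$ for $\Lambda_c^+\to\Lambda$ [7] and $0.405(16)(20)\ {\rm ps}^{-1}$ for $\Lambda_c^+\to n$ [8]. BESIII has measured the corresponding branching fractions to be $3.56(11)(7)\%$ [16] and $0.357(34)(14)\%$ [17]. Taking $|V_{cd}/V_{cs}|^2=0.05336$ [2] and treating the errors as uncorrelated, we have

$$
r_{\rm LQCD}=0.1077(88),\qquad r_{\rm exp}=0.1003(110),\qquad r_{\rm av}=0.1048(68),\tag{20}
$$

where the last value is the weighted average.

For the loops we use $f_P=0.1$ GeV, $m_\pi=138$ MeV and $m_K=496$ MeV. The GMO relation then gives $m_\eta=567$ MeV. The multiplet averages are $\Delta_6=0.17$ GeV and $\Delta_{10}=0.23$ GeV. The four integrals in Eq. (15), in order of appearance, are

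$$
24\pi^2f_P^2\,\mathcal DI=(-0.233,\,-0.161,\,-0.315,\,-0.149)\ {\rm GeV}^2 .\tag{21}
$$

We take $D=0.80$, $F=0.46$ [18] and $\mathcal C=1.5$ [11]. The $\Sigma_c^{(*)}\to\Lambda_c\pi$ widths [2] give $h=0.68$ through $\Gamma=h^2p_\pi^3M_{\Lambda_c}/(6\pi f_\pi^2M_{\Sigma_c^{(*)}})$. The result is

$$
\kappa^{(1)}=(1.14+1.14\,\rho_8-2.32\,\rho_{10})\% .\tag{22}
$$

Varying $\rho_8$ and $\rho_{10}$ independently between $2/3$ and $4/3$ gives $|\kappa^{(1)}|\le1.2\%$. The spin-flavor limit with $g=0.75$ gives $0.8\%$.

To include the splittings inside the multiplets, we evaluate Eq. (11) with $g=0.75$ and the following masses in MeV:

$$
\begin{aligned}
(N,\Lambda,\Sigma,\Xi)&=(939,1116,1193,1318),\\
(\Delta,\Sigma^*,\Xi^*,\Omega)&=(1232,1385,1533,1672),\\
(\Lambda_c,\Xi_c,\Sigma_c,\Xi_c',\Omega_c)&=(2286,2469,2497,2623,2742).
\end{aligned}
$$

Following Ref. [19], we keep the long-distance part $k<k_{\max}$, for which pointlike baryons are a reasonable description. The dependence on $k_{\max}$ is absorbed by contact terms of order $m_s^2$ and higher. We write

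$$
\kappa(k_{\max})=\frac{g^2}{12\pi^2f_P^2}\int_0^{k_{\max}}\!dk\,\sum_\phi Y_\phi,\qquad
Y_\phi=\frac{k^4}{\omega}\sum_{j,B'}\frac{\zeta_j}{\omega+\Delta_f}\left[\frac v{\omega+\Delta_i}-\frac{w/2}{\omega+\Delta_f}\right].\tag{23}
$$

The integrands and the integral are shown in Table III. The pion and kaon terms largely cancel, and $|\kappa|$ stays below $2\%$ for cutoffs up to 1 GeV.

**TABLE III.** Integrands of Eq. (23) in GeV and the integral up to $k_{\max}=k$. The trapezoidal rule on this grid reproduces the last row to about 0.1.

| $k$ (GeV) | 0.2 | 0.4 | 0.6 | 0.8 | 1.0 |
|---|---|---|---|---|---|
| $Y_\pi$ | 0.129 | 0.300 | 0.379 | 0.422 | 0.448 |
| $Y_K+Y_{\bar K}$ | −0.034 | −0.230 | −0.457 | −0.619 | −0.721 |
| $Y_\eta$ | 0.002 | 0.019 | 0.050 | 0.082 | 0.109 |
| $\kappa$ (%) | | 1.3 | 1.6 | 0.9 | −0.4 |

The truncated expression in Eq. (17) gives the much larger value $\kappa\simeq+0.2$. It assumes $\Delta_{i,f}\ll m_\phi\ll k_{\max}$, which the physical masses do not satisfy. Such overestimates are familiar in three-flavor baryon chiral perturbation theory [19], and we use the unexpanded integral.

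We assign $0.01\pm0.02$ to the loops, where the error allows for the couplings, the cutoff and nonzero recoil. Isospin breaking enters mainly through $\Lambda$–$\Sigma^0$ mixing. An angle $\varphi\simeq1^\circ$ [20] changes $\kappa$ by $(\sqrt3-1/\sqrt3)\varphi\simeq0.02$ in magnitude, which we count as an error.

The contact term of order $m_s^2$ is not calculated, and we can only estimate it. A natural measure is the product of the active and spectator effects seen on the lattice. With $\Gamma(\Xi_c^0\to\Xi^-e^+\nu_e)/|V_{cs}|^2=0.2515\ {\rm ps}^{-1}$ [3], these are

$$
\ln(\Phi_\Lambda/\Phi_n)=0.245,\qquad \ln(\Phi_\Xi/\Phi_\Lambda)=-0.178 ,\tag{24}
$$

and their product has magnitude $0.044$. Adding the three errors in quadrature, we adopt

$$
\kappa=0.01\pm0.05 .\tag{25}
$$

This error assumes that the contact term has its natural size when the loops are cut off at the hadronic scale.

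Quark models offer an independent check, since they contain valence $SU(3)_F$ breaking to all orders. Table IV shows four calculations that cover all five channels. Their values of $\overline R$ differ by up to $60\%$, but the root mean square of $\kappa$ is only $0.04$. In contrast, $|\gamma|$ reaches $0.13$, as expected for a first-order quantity.

**TABLE IV.** The quantities in Eqs. (6) and (8), computed from published central values. The first four rows use the branching fractions tabulated in Ref. [21], whose rounding affects $\kappa$ and $\gamma$ by a few hundredths.

| Calculation | $r$ | $\overline R$ (%) | $\kappa$ | $\gamma$ |
|---|---|---|---|---|
| Light front, three quarks [21] | 0.101 | 1.76 | −0.08 | −0.07 |
| Light front, diquark [22] | 0.123 | 2.29 | −0.02 | 0.00 |
| Bag model [23] | 0.077 | 1.43 | −0.01 | −0.13 |
| Nonrelativistic model [23] | 0.094 | 1.80 | +0.02 | −0.10 |
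| $SU(3)_F$ + LQCD with $U=0$ [6] | 0.108 | 1.7 | −0.2 | 0.0 |

Combining Eqs. (19), (20) and (25), we arrive at our main prediction,

$$
\sqrt{R_{\Sigma^0}R_\Lambda}=(1.99\pm0.13_{\,r}\pm0.10_{\,\kappa})\% .\tag{26}
$$

The lattice input alone gives $(2.05\pm0.17\pm0.10)\%$. The BESIII input alone gives $(1.91\pm0.21\pm0.10)\%$, which involves no lattice form factor. The total error of Eq. (26) is $8\%$ and includes the truncation. The corresponding value from Ref. [6] is $(1.7\pm0.2)\%$, with an error that covers neither $U$ nor the truncation.

With the same lattice inputs, the central value of Ref. [6] amounts to $\kappa\simeq-0.2$. Neither the loops nor the models in Table IV support so negative a value, and Eq. (17) even has the opposite sign. A second-order effect of this kind is built into the parametrization used there, which imposes the flavor relations on the coefficients of a $z$ expansion. The variable $z$ depends on the channel through the threshold. For the axial form factors at $q^2=0$, it equals $0.060$ in $\Xi_c\to\Xi$ and $0.108$ in $\Xi_c\to\Sigma$. From Table I of Ref. [6], the strange spectator shifts the reduced form factor $g_+$, with its pole removed, by

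$$
-\sqrt{3/2}\,\big(0.046+0.251z+6.6z^2+3z^3\big).\tag{27}
$$

At maximal recoil this is $-0.10$ in the input channel but $-0.19$ in the predicted one, on a form factor of about $0.6$. The spectator effect is thus extrapolated beyond the physical range of the input channel and nearly doubled, which lowers the predicted rates. Equation (8) involves no such extrapolation.

For the individual ratios, Eq. (7) gives

$$
R_{\Sigma^0}=(3.08\pm0.25)\,e^{-\gamma}\,\%,\qquad R_\Lambda=(1.29\pm0.11)\,e^{\gamma}\,\% .\tag{28}
$$

Flavor symmetry and the present lattice inputs do not determine $\gamma$. Either central value of Ref. [6] can be reproduced, with $\gamma=+0.17$ for $R_{\Sigma^0}$ or $\gamma=-0.16$ for $R_\Lambda$, but the two cannot hold together. For every $\gamma$, the inequality of the arithmetic and geometric means yields

$$
R_{\Sigma^0}+R_\Lambda\geq2\overline R=(4.0\pm0.3)\% .\tag{29}
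$$

The central value of the sum stays between $4.1\%$ and $4.7\%$ for $|\gamma|\le0.15$, a range that covers Table IV. Since the $\Sigma^0$ decays to a $\Lambda$ and a photon, this sum can be measured without separating the two modes.

Finally, we consider what the ratios can say about the $\Xi_c\to\Xi\ell^+\nu_\ell$ discrepancy. If the deficit were a hadronic effect confined to the Cabibbo-favored mode, $\overline R$ would be near $7\%$. Mixing between $\Xi_c$ and $\Xi_c'$ leaves $\overline R$ unchanged at first order and appears in $\gamma$. A suppression common to all $\Xi_c$ form factors changes neither ratio, whatever its size. Agreement with Eq. (28) at small $\gamma$ would therefore disfavor the first two explanations. Separating the third from an incorrect $\mathcal B(\Xi_c^0\to\Xi^-\pi^+)$ still requires the lattice rate or an absolute measurement.

## IV. CONCLUSIONS

We have derived a sum rule among the five independent semileptonic rates of the antitriplet charmed baryons into octet baryons. It holds for the most general first-order $SU(3)_F$ breaking, including the term dropped in Ref. [6], and requires no parametrization of the form factors.

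We have also calculated its one-loop chiral correction at zero recoil, with sextet and decuplet intermediate states. The term of order $m_s$ is finite and at most about $1\%$. With physical baryon masses and spin-flavor symmetric couplings, the long-distance loops remain below $2\%$. The contact term of order $m_s^2$ has only been estimated, and the ratio $R_{\Sigma^0}/R_\Lambda$ depends on one parameter that remains undetermined.

The resulting predictions are $\sqrt{R_{\Sigma^0}R_\Lambda}=(1.99\pm0.16)\%$ and $R_{\Sigma^0}+R_\Lambda\geq(4.0\pm0.3)\%$. The statistical errors projected in Ref. [6] for the present Belle and Belle II samples correspond to about $8\%$ on the geometric mean, which matches the precision of this prediction.

## Appendix A: Spin-flavor coefficients

Let $|\psi\rangle$ be the product of the spin-zero antitriplet spectator pair and the active quark. The tree amplitude is proportional to $\langle B|\psi\rangle$, where the final baryon $|B\rangle$ belongs to the symmetric $\mathbf{56}$ of spin and flavor. Let $\Pi$ project on the isospin multiplet $B'$ in the $\mathbf{56}$. The coefficients in Eq. (11) are

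$$
w=\sum_{i,\,a\in\phi}\langle B|X^{ia}\,\Pi\,X^{ia}|B\rangle,\qquad
v=\sum_{i,\,a\in\phi}\frac{\langle B|X^{ia}\,\Pi\,X_s^{ia}|\psi\rangle}{\langle B|\psi\rangle},\tag{A1}
$$

with $a=1$–$3$, $4$–$7$ and $8$ for pions, kaons and the $\eta$. The operator $X_s^{ia}$ turns the spin-zero pair into a spin-one sextet, whose isospin multiplet is fixed by strangeness. No further projector is needed.

The operator $\sum X\Pi X$ conserves spin, isospin and strangeness, so it is diagonal in the $\mathbf{56}$. Substituting $X_s=X-X_q$ therefore gives

$$
v=w-u,\qquad u=\sum_{i,\,a\in\phi}\frac{\langle B|X^{ia}\,\Pi\,X_q^{ia}|\psi\rangle}{\langle B|\psi\rangle}.\tag{A2}
$$

In $X_q^{ia}|\psi\rangle$ the spectators still have spin zero, so the total spin is $1/2$. It follows that $u=0$ for every decuplet state.

Between octet states, $X^{ia}$ acts as $\sigma^i\mathcal A^a_{BB'}$, where

$$
\mathcal A^a_{BB'}=\mathrm{Tr}\big[B^\dagger\big(D\{t^a,B'\}+F[t^a,B']\big)\big]\tag{A3}
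$$

is evaluated at $D=1$ and $F=2/3$. The operator $X_q^{ia}$ replaces $\Psi$ by $t^a\Psi$, and the spin sum gives $\sigma^i\sigma^i=3$. Hence

$$
w=3\sum|\mathcal A^a_{BB'}|^2,\qquad
u=3\sum\mathcal A^a_{BB'}\,\frac{\mathrm{Tr}(B'^\dagger t^a\Psi)}{\mathrm{Tr}(B^\dagger\Psi)},\tag{A4}
$$

summed over $a\in\phi$ and the members of $B'$. The nonzero values of $u$ are

$$
\begin{aligned}
n:&\quad u_{\pi N}=\tfrac94(D+F),\quad u_{K\Lambda}=\tfrac12(D+3F),\quad u_{\eta N}=\tfrac14(3F-D),\\
\Lambda:&\quad u_{\bar KN}=\tfrac32(D+3F),\quad u_{\eta\Lambda}=D,\\
\Xi:&\quad u_{\bar K\Lambda}=\tfrac14(3F-D),\quad u_{\bar K\Sigma}=\tfrac94(D+F),\quad u_{\eta\Xi}=\tfrac12(D+3F),\\
\Sigma:&\quad u_{\pi\Lambda}=\tfrac12D,\quad u_{\pi\Sigma}=3F,\quad u_{K\Xi}=\tfrac32(D+F),\quad u_{\eta\Sigma}=\tfrac12D,\\
\Lambda':&\quad u_{\pi\Sigma}=\tfrac92D,\quad u_{K\Xi}=\tfrac32(3F-D),\quad u_{\eta\Lambda}=-\tfrac12D .
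\end{aligned}\tag{A5}
$$

Each line sums to $(5D+9F)/2$. The octet values of $w$ sum to $5D^2+9F^2=9$.

For the decuplet values of $w$, we first find their sum. On symmetric states, a pair of quarks satisfies $(\boldsymbol\sigma\cdot\boldsymbol\sigma')(t\cdot t')=\frac76-\frac56P_\sigma$, where $P_\sigma$ exchanges their spins. The three exchanges add to zero for total spin $1/2$, and each quark alone contributes $4$ to $X\cdot X$. Thus $X\cdot X=12+7=19$, which leaves $10$ for the decuplet. This total is distributed according to the squared isoscalar factors [24]:

$$
\begin{aligned}
N&\to(\Delta\pi,\ \Sigma^*K)=\tfrac15(4,1), &
\Sigma&\to(\Delta\bar K,\ \Sigma^*\pi,\ \Sigma^*\eta,\ \Xi^*K)=\tfrac1{15}(8,2,3,2),\\
\Lambda&\to(\Sigma^*\pi,\ \Xi^*K)=\tfrac15(3,2), &
\Xi&\to(\Sigma^*\bar K,\ \Xi^*\pi,\ \Xi^*\eta,\ \Omega K)=\tfrac15(1,1,1,2).
\end{aligned}\tag{A6}
$$

Equations (A2)–(A6) give Table II.

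Away from the spin-flavor limit, the Wigner–Eckart theorem fixes each vertex up to its reduced matrix elements. The product $\mathbf 6\otimes\mathbf 3$ contains $\mathbf 8$ and $\mathbf{10}$ once each, and for a static charm quark at zero recoil the spin coupling is also unique. The two factors $\rho_8$ and $\rho_{10}$ therefore describe the most general sextet transitions. In Eq. (11), one replaces $g^2v$ by $\rho_{8,10}\,h\,\xi\,v$ and $g^2w$ by $\xi^2w$. Here $\xi=\mathcal C/2$ for the decuplet, and Eq. (A3) gives

$$
\begin{aligned}
&\xi_{NN\pi}=\xi_{\Sigma\Xi K}=\tfrac35(D+F),&&\xi_{\Xi\Xi\pi}=\xi_{N\Sigma K}=3(D-F),&&\xi_{\Sigma\Sigma\pi}=\tfrac32F,\\
&\xi_{N\Lambda K}=\xi_{\Xi\Xi\eta}=\tfrac13(D+3F),&&\xi_{\Lambda\Xi K}=\xi_{NN\eta}=3F-D,&&\xi_{\Lambda\Sigma\pi}=\xi_{\Lambda\Lambda\eta}=\xi_{\Sigma\Sigma\eta}=D .
\end{aligned}\tag{A7}
$$

For example, the $\eta$ column gives $\sum\zeta_j\xi v=\frac32(D-F)$ and $\sum\zeta_j\xi^2w=3(D^2-3F^2)$ for the octet. For the decuplet the two sums are $-\mathcal C$ and $-\frac12\mathcal C^2$. These reproduce the $I_\eta$ terms of Eq. (15).
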